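# Two test functions suffice: a short proof of the Ciraolo–Corso–Roncoroni theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciraolo, Corso and Roncoroni proved that positive bounded weak solutions of an anisotropic $p$-Laplace Neumann problem in a bounded convex domain are constant if $f(t)/t^{p^*-1}$ is nonincreasing. We prove this by testing the equation with $1$ and with $u-c$, where $c$ is a zero of $f$. No regularity theory is used. The same idea removes the convexity of the domain, the boundedness of $u$ and the restriction $p<n$, and leads to the exact condition on $f$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $H:\mathbb R^n\to[0,\infty)$ be convex and positively one-homogeneous, and positive and $C^1$ away from the origin. We do not assume that $H$ is even. Put
$$a(\xi)=H(\xi)^{p-1}\nabla H(\xi),\qquad a(0)=0.$$
Homogeneity gives
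$$|a(\xi)|\le C|\xi|^{p-1},\qquad a(\xi)\cdot\xi=H(\xi)^p. \tag{1}$$

A *weak solution* of
$$\operatorname{div}a(\nabla u)+f(u)=0\ \text{ in }\Omega,\qquad a(\nabla u)\cdot\nu=0\ \text{ on }\partial\Omega$$
is a function $u\in W^{1,p}(\Omega)$ with $f(u)\in L^1(\Omega)$ such that
$$\int_\Omega a(\nabla u)\cdot\nabla\phi\,dx=\int_\Omega f(u)\,\phi\,dx\qquad\text{for all }\phi\in C_c^1(\mathbb R^n). \tag{2}$$

**Theorem 1** ([CCR, Theorem 1.2]). *Let $\Omega\subset\mathbb R^n$ be a bounded convex domain, $1<p<n$ and $p^*=np/(n-p)$. Let $f\in C^1(\mathbb R)$, and suppose that $\Phi(t)=f(t)/t^{p^*-1}$ is nonincreasing on $(0,\infty)$. Then every positive bounded weak solution is constant.*

In [CCR], $H^2$ is also assumed to be uniformly convex, $C^{1,1}$, and $C^2$ away from the origin. We do not need these assumptions. Statement numbers refer to the arXiv version of [CCR].

**The solution class.** The definition in [CCR] is written with $W^{1,p}_{\rm loc}(\Omega)$, but that paper uses it in the sense of integrability up to the boundary. In the proof of its Lemma 2.1, local norms are taken over $\Omega\cap B_r(x_0)$ with $x_0\in\mathbb R^n$, and the test functions are $\eta^pG(u)$ with $\eta\in C_c^\infty(\mathbb R^n)$. For bounded $\Omega$ this is the class $W^{1,p}(\Omega)$ above. The appendix shows that the statement would be false if "loc" referred only to compact subsets of $\Omega$.

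### Previous work

Casten and Holland [CH] and Matano [M] proved that stable solutions of the semilinear Neumann problem in a convex domain are constant. Theorem 1 replaces stability by a condition on $f$.

The proof in [CCR] follows the integral method of Gidas–Spruck and Serrin–Zou. It uses:

- a global $W^{1,2}$ estimate for $a(\nabla u)$, obtained by approximating both the domain and the operator;
- a second-order integral identity for $u^{-p/(n-p)}$, taken from [CFR];
- Newton's inequality and the sign of the second fundamental form;
- a classification of the equality case.

The authors note that the case $f\ge0$ follows by integrating the equation. I know of no other proof of the full theorem. In July 2026, Guo, Hu, Peng and Yuan [GHPY] used the same strategy for $p=n$, in $C^2$ convex domains, with $e^{-t}f(t)$ nonincreasing.

The closest work in spirit is the March 2026 preprint [P], on classical solutions of semilinear Neumann problems. According to its abstract, it proves constancy without convexity when $f$ has a fixed sign or changes sign in a controlled way around a zero, and it discusses sharpness. I claim no novelty for such a sign principle in the semilinear case, or for testing an equation with $u-c$, which is a standard device.

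### What is new

The main contribution is the observation that the hypothesis of Theorem 1 forces a sign condition, which proves the whole theorem directly from (2). **Section 2 is the complete proof.**

The remaining material is not used in that proof. Section 3 gives the exact condition on $f$ for quasilinear weak solutions, and also covers the Neumann theorem of [GHPY]. Section 4 gives a counterexample to the Robin variant stated in [CCR]. The appendix concerns only the meaning of "loc".

## 2. Proof of Theorem 1

By (1), $a(\nabla u)\in L^{p/(p-1)}(\Omega)$, and $f(u)$ is bounded. So both sides of (2) are continuous in $\phi\in W^{1,p}(\Omega)$. Restrictions of $C_c^1(\mathbb R^n)$ functions are dense in this space: dilate about a point of the convex set $\Omega$, then mollify. Hence (2) holds for all $\phi\in W^{1,p}(\Omega)$.

Taking $\phi=1$ gives $\int_\Omega f(u)\,dx=0$. Since $u>0$ and $f$ is continuous, $f$ has a zero $c>0$. Then $\Phi(c)=0$. As $\Phi$ is nonincreasing and has the same sign as $f$,
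$$(t-c)f(t)\le0\qquad\text{for all }t>0.$$

Taking $\phi=u-c$ now gives
$$\int_\Omega H(\nabla u)^p\,dx=\int_\Omega (u-c)f(u)\,dx\le0.$$
Thus $\nabla u=0$ almost everywhere. Since $\Omega$ is connected, $u$ is constant. ∎

## 3. The exact condition on the nonlinearity

The exponent $p^*$ played no role above. Let $I\subset\mathbb R$ be an open interval and $f\in C(I)$. Consider the condition
$$\text{there are no }s<t\text{ in }I\text{ with }f(s)<0<f(t). \tag{S}$$
It holds whenever $f$ is the product of a positive function and a nonincreasing function.

**Theorem 2.** *Let $1<p<\infty$.*

*(a) If (S) holds, then on every bounded Lipschitz domain every weak solution with values in $I$ is constant.*

*(b) If (S) fails, then on some bounded convex domain there is a nonconstant weak solution with values in a compact subset of $I$.*

With $I=(0,\infty)$, part (a) gives the Neumann assertion of [CCR, Corollary 1.5] without its growth condition. With $I=\mathbb R$ and $p=n$, it gives [GHPY, Theorem 1.2] without convexity.

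*Proof.* (a) We first find $c\in\mathbb R$ with $(u-c)f(u)\le0$ a.e. If $f$ does not take both signs, testing with $1$ gives $f(u)=0$ a.e., and any $c$ works. Otherwise put $c=\inf\{s\in I:f(s)<0\}$. By (S), $c$ is finite, $f\ge0$ to its left, and $f\le0$ to its right.

Since $\Omega$ is Lipschitz, there are $u_j\in C^1(\mathbb R^n)$ converging to $u$ in $W^{1,p}(\Omega)$ and a.e. Test (2) with $\arctan(u_j-c)$, cut off outside a neighbourhood of $\overline\Omega$. These functions are uniformly bounded, and converge to $\arctan(u-c)$ a.e. and in $W^{1,p}(\Omega)$. In the limit,
$$\int_\Omega\frac{H(\nabla u)^p}{1+(u-c)^2}\,dx=\int_\Omega f(u)\arctan(u-c)\,dx\le0.$$
So $u$ is constant.

(b) Suppose $s<t$ and $f(s)<0<f(t)$, and let $F'=f$. Then $\min_{[s,t]}F<\min\{F(s),F(t)\}$. By Sard's theorem, $F$ has a regular value $\lambda$ strictly between these two numbers. Let $(\alpha,\beta)$ be a component of $\{F<\lambda\}\cap[s,t]$. The function $\lambda-F$ has simple zeros at $\alpha$ and $\beta$, so $(\lambda-F)^{-1/p}$ is integrable on $(\alpha,\beta)$.

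Put $\kappa=H(e_1)^p=a(e_1)\cdot e_1$. Separation of variables gives $T<\infty$ and an increasing $C^1$ bijection $U:[0,T]\to[\alpha,\beta]$ with
$$\tfrac{p-1}{p}\,\kappa\,(U')^p=\lambda-F(U).$$
Here $U'>0$ on $(0,T)$ and $U'(0)=U'(T)=0$. Differentiating gives $\kappa\big((U')^{p-1}\big)'=-f(U)$.

Set $u(x)=U(x_1)$ on the parallelepiped
$$\Omega=\{(0,x')+\tau\,a(e_1)/\kappa:\ x'\in(0,1)^{n-1},\ 0<\tau<T\}.$$
The field $a(\nabla u)=U'(x_1)^{p-1}a(e_1)$ has divergence $-f(u)$. It vanishes on the two end faces and is tangent to the other faces. The divergence theorem gives (2). ∎

## 4. The Robin variant

Theorem 1.4 of the arXiv version of [CCR] asserts constancy also for the boundary condition $a(\nabla u)\cdot\nu+h(u)=0$. Its additional hypotheses are $f(u)\ge0$ on $\partial\Omega$ and
$$h(t)\ge0,\qquad h'(t)\ge\frac{(p-1)(n-1)}{n-p}\,\frac{h(t)}t\qquad(t>0).$$

That assertion is false as stated. Take $n=3$, $p=2$, the Euclidean norm, the unit ball, and
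$$u=2-|x|^2,\qquad f\equiv6,\qquad h(t)=2t^2.$$
Then $\Phi(t)=6t^{-5}$ is decreasing and $h'(t)=2h(t)/t$. Moreover $\Delta u+6=0$ in the ball, and $\partial_\nu u+h(u)=-2+2=0$ on the sphere.

The argument in [CCR] differentiates the boundary condition along $a(\nabla u)$, which is not tangential where $h(u)\ne0$. The restriction to tangential derivatives is also pointed out in [GHPY]. This issue does not affect Theorem 1.

## Appendix. Why "loc" must include the boundary

This appendix shows that Theorem 1 has no valid version for solutions whose energy is finite only on compact subsets of $\Omega$.

**Proposition 3.** *Let $n=4$, $p=3$, $H(\xi)=|\xi|$ and $f\equiv0$. There are a box $\Omega$ and a positive, bounded, nonconstant $u\in C^1(\Omega)$ such that $a(\nabla u)\in L^1(\Omega)$ and (2) holds.*

We construct a nonzero bounded $\frac32$-harmonic function in $W_0^{1,1}$ of a rectangle, and take its conjugate. The use of rapidly decreasing scales follows Wolff [W] and Llorente–Manfredi–Wu [LMW]. Conjugate functions appear in this context in [L], and homogeneous singular comparison functions in [ALV].

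Below, a *solution* is a continuous weak solution of $\operatorname{div}(|\nabla w|^{-1/2}\nabla w)=0$ in a planar open set. Solutions are preserved by similarities of the plane and by $w\mapsto\lambda w+\mu$. We use the following standard facts. See [HKM, Chapters 3 and 6] for the first three and [T] for the last.

- On a bounded Lipschitz domain, continuous boundary data are attained by a solution continuous on the closure.
- The comparison principle with supersolutions holds on bounded open sets, and the strong maximum principle holds on domains.
- A bounded monotone sequence of solutions converges to a solution.
- Solutions are $C^1$, and a solution in $B(z,r)$ satisfies $|\nabla w(z)|\le Cr^{-1}\sup_{B(z,r)}|w|$.

Let $D=(-2,2)\times(0,2)$ and $z_0=(0,1)$. Write $z=(x,y)$ and identify $x$ with $(x,0)$. Let $\mathcal S$ be the set of solutions in $D$ that are continuous on $\overline D$ and take values in $[0,1]$.

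**Lemma 4.** *Let $v\in\mathcal S$ and $c\in\partial D$. If $|v-v(c)|\le\delta$ on $\partial D\cap B(c,\rho)$, then*
$$|v(z)-v(c)|\le\delta+4|z-c|/\rho\qquad\text{on }\overline D.$$

*Proof.* Let $c'=c+\rho\nu$, where $\nu$ is the outer unit normal of a supporting line at $c$. On $\overline D$ we have $|z-c'|^2\ge|z-c|^2+\rho^2$. So the radial solution $b(z)=1-\rho/|z-c'|$ is nonnegative on $\overline D$, and exceeds $1/4$ where $|z-c|\ge\rho$. Comparison gives $|v-v(c)|\le\delta+4b$. Finally, $b(z)\le|z-c|/\rho$. ∎

The next lemma says that lowering the data on a fraction $\varepsilon$ of the boundary costs only about $\varepsilon^2$.

**Lemma 5.** *Let $0<\varepsilon<1$ and $0<L<1/3$. Let $\Lambda\subset[-1,1]$ be a nonempty set whose points are at least $8L$ apart. Suppose that $v,w\in\mathcal S$ satisfy $w\le v$, and that:*

- *$w=v$ on $\partial D$ outside the intervals $(c-\varepsilon L,c+\varepsilon L)$, $c\in\Lambda$;*
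- *$|v-v(c)|\le\omega$ on $\overline D\cap\overline B(c,3L)$ for each $c\in\Lambda$.*

*Then $v(z_0)-w(z_0)\le C(\varepsilon^2+\omega)$, with $C$ an absolute constant.*

*Proof.* For $j=1,2$, let $M_j$ be the maximum of $v-w$ over all the semicircles $\overline D\cap\partial B(c,jL)$, $c\in\Lambda$. By comparison, $v-w\le M_j$ on $\overline D\setminus\bigcup_cB(c,jL)$. It therefore suffices to bound $M_1$.

Fix $c\in\Lambda$ and put $V(z)=v(c)-w(c+Lz)$ on the upper half-disc of radius $3$. This is a solution, it is at most $1$, and it differs from $(v-w)(c+Lz)$ by at most $\omega$. In particular, $V(x,0)\le\omega$ for $\varepsilon\le|x|\le3$.

In polar coordinates let $\Psi=r^{-2}\sin\vartheta=y/r^3$. This is a supersolution for $y>0$, because
$$\operatorname{div}\big(|\nabla\Psi|^{-1/2}\nabla\Psi\big)=-\tfrac32\,r^{-5/2}(1+3\sin^2\vartheta)^{-5/4}\sin\vartheta\cos^2\vartheta\le0.$$
For $|x|\le\varepsilon$ we have $3\varepsilon^2\Psi(x,\varepsilon)\ge3\cdot2^{-3/2}>1$. Comparison in the half-disc of radius $2$ thus gives
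$$V\le M_2+\omega+3\varepsilon^2\Psi(x,y+\varepsilon).$$
Evaluating on $r=1$ and maximizing over $c$, we obtain
$$M_1\le M_2+2\omega+3\varepsilon^2.$$

Next let $b$ be the solution in the upper half-annulus $1<r<3$ with boundary values $|r-2|$. By the strong maximum principle, the absolute constant $\theta=\max_{r=2}b$ is less than $1$. We have $V\le\omega+M_1$ on both arcs and $V\le\omega$ on the flat sides. Hence $V\le\omega+M_1b$, which gives
$$M_2\le\theta M_1+2\omega.$$
Combining the two inequalities yields $(1-\theta)M_1\le3\varepsilon^2+4\omega$. ∎

*Proof of Proposition 3.*

**Step 1: a nonzero limit.** Put $\ell_k=(k!)^{-5}$ and $d_k=k\ell_k$. Then $\ell_{k-1}=k^4d_k$ and $\pm1\in d_k\mathbb Z$. For an integer $N\ge16$, define
$$g_N(x)=(1-|x|)_+,\qquad g_k(x)=\min\Big\{g_{k-1}(x),\Big(\frac{\operatorname{dist}(x,d_k\mathbb Z)}{\ell_k}-1\Big)_+\Big\}\quad(k>N).$$
Each $g_k$ is $\ell_k^{-1}$-Lipschitz. Let $w_k\in\mathcal S$ equal $g_k$ on the bottom side of $D$ and $0$ on the other sides. The $w_k$ decrease to a solution $w$ with $0\le w\le1$.

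Apply Lemma 5 to $w_{k-1}$ and $w_k$ with
$$\Lambda=d_k\mathbb Z\cap[-1,1],\qquad L=d_k/8,\qquad\varepsilon=16/k,$$
so that $\varepsilon L=2\ell_k$. Lemma 4, with $\rho=\ell_{k-1}/k^2$ and $\delta=k^{-2}$, allows $\omega=5k^{-2}$. Therefore
$$w_{k-1}(z_0)-w_k(z_0)\le Ck^{-2},$$
with $C$ absolute. The number $w_N(z_0)$ is positive and independent of $N$. We may thus fix $N$ so large that $w(z_0)>0$. From now on, constants may depend on $N$.

**Step 2: the exceptional set.** Let
$$E_N=[-1,1],\qquad E_k=\{x\in E_{k-1}:\operatorname{dist}(x,d_k\mathbb Z)\ge\ell_k\},\qquad E=\bigcap_kE_k.$$
Then $w_k=0$ on $\partial D\setminus E_k$, so $w$ tends to $0$ at every point of $\partial D\setminus E$.

By induction, $E_{k-1}$ is a union of intervals $[jd_k,(j+1)d_k]$, and $E_k$ is obtained by removing length $\ell_k$ from both ends of each. Thus
$$|E_k|=(1-2/k)|E_{k-1}|\le Ck^{-2},$$
and the $\ell_k$-neighbourhood of $E$ in $\mathbb R$ lies in $E_{k-1}$.

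Write $\sigma(z)=\operatorname{dist}(z,E)$. For $k>N$ and $t\le\ell_k$, the set $\{z\in D:\sigma(z)<t\}$ has area at most $Ctk^{-2}$. Hence
$$\int_D\frac{dz}{\sigma(z)}=\int_0^\infty|\{z\in D:\sigma(z)<t\}|\,\frac{dt}{t^2}\le C+C\sum_{k>N}\frac{\log(\ell_k/\ell_{k+1})}{k^2}<\infty, \tag{3}$$
since $\log(\ell_k/\ell_{k+1})=5\log(k+1)$.

**Step 3: $w\in W_0^{1,1}(D)$.** Given $z\in D$, let $c$ be a nearest boundary point and put $d=|z-c|$. The gradient estimate gives $|\nabla w(z)|\le C/d$.

If $c\notin E$, apply Lemma 4 to $w_k$ with $\delta=0$ and $\rho=\operatorname{dist}(c,E_k)$, and let $k\to\infty$. This gives $w\le8d/\sigma(c)$ on $B(z,d)$, so also $|\nabla w(z)|\le C/\sigma(c)$. Since $y\le\sigma(z)\le d+\sigma(c)$, in all cases
$$|\nabla w(z)|\le C/\sigma(z)\le C/y. \tag{4}$$

By (3) and (4), $w\in W^{1,1}(D)$. Its trace vanishes outside $E$, which has length zero. So $w\in W_0^{1,1}(D)$. With $\nabla^\perp w=(-w_y,w_x)$, it follows that
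$$\int_D\nabla^\perp w\cdot\nabla\phi\,dz=0\qquad\text{for all }\phi\in C_c^1(\mathbb R^2), \tag{5}$$
because this identity holds for functions in $C_c^\infty(D)$ and passes to $W^{1,1}$ limits.

**Step 4: the conjugate function.** By the equation for $w$, the continuous field $|\nabla w|^{-1/2}\nabla^\perp w$ is curl-free in distributions. It is therefore the gradient of some $u\in C^1(D)$, and
$$|\nabla u|\,\nabla u=\nabla^\perp w\in L^1(D).$$
Since $w$ is nonconstant, so is $u$. By (4), $|\nabla u|\le Cy^{-1/2}$. Integrating from $z_0$, first horizontally and then vertically, shows that $u$ is bounded. Add a constant to make it positive.

Finally, regard $u$ as a function on $\Omega=D\times(0,1)^2$ that is independent of the last two variables. Then (5) and Fubini's theorem give (2) with $p=3$ and $f\equiv0$. ∎
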